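\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathfrak M}
\newcommand{\I}{\mathcal I}
\newcommand{\erz}[1]{\langle #1\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\step}[1]{\medskip\noindent(#1)\ }

\begin{document}
\begin{center}
\Large\textbf{Forbidden sections for $L_{10}$-free groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:}
We characterise the finite $L_{10}$-free groups by an explicit list of forbidden sections. The characterisation holds for all groups whose order has at most four prime divisors, and for all groups that avoid one further family of sections.

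\section*{Introduction}

Given a lattice $L$, a group is called $L$-free if no sublattice of its subgroup lattice is isomorphic to $L$. The subgroup lattice $L_{10}$ of the dihedral group of order $8$ is the largest lattice $L$ for which all finite $L$-free $p$-groups are modular.

For the non-modular proper sublattices of $L_{10}$, the finite $L$-free groups are known. Iwasawa \cite{Iw} treated the pentagon $L_5$. After work of Bagi\'nski and Sakowicz \cite{BS}, Schmidt \cite{Lfree} settled $L_6$ and $L_7$. Then came $L_8$ and $M_8$ (Andreeva, Schmidt and Toborg \cite{AST}), $M_9$ (P\"olzing and Waldecker \cite{PW}) and $L_9$ (Toborg, Waldecker and Tietze \cite{TWT}). All these classes consist of $L_{10}$-free groups. For $L_{10}$ itself, Schmidt proved general restrictions in \cite{L10}. In \cite{L10pq} he determined the $L_{10}$-free $\{p,q\}$-groups, apart from the $\{2,3\}$-groups with a normal Sylow $3$-subgroup.

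Here we study $L_{10}$-free groups with any number of prime divisors. Our class $\M$ (Definition \ref{class}) consists of the groups that obey three of Schmidt's restrictions and have no section in an explicit list. We need one more family of groups. Let $p,q,r,s$ be distinct primes such that $q$ divides $p-1$ and $r,s$ do not. A \textbf{twin group} is a group
\[
\big((U_1\rtimes Z_r)\times(U_2\rtimes Z_s)\big)\rtimes Z_q,
\]
where $U_1$ and $U_2$ are faithful irreducible $\F_p$-modules for the cyclic groups $Z_r$ and $Z_s$, and $Z_q$ centralises $Z_r\times Z_s$ and acts on $U_1\times U_2$ by non-trivial scalars.

\begin{mainthm}
Every finite $L_{10}$-free group is in $\M$. If $G$ is a finite group that has no twin section, or whose order has at most four prime divisors, then $G$ is $L_{10}$-free if and only if $G\in\M$.
\end{mainthm}

Twin groups are not $L_9$-free, by Lemma 3.7 of \cite{TWT}. So the theorem describes a class that contains all the groups classified there, and also groups such as $D_{12}$ that are not $L_9$-free. It covers all supersoluble groups and all groups whose Sylow subgroups have rank at most $3$, and it settles the case left open in \cite{L10pq}. It is not a complete classification: groups in $\M$ that have both a twin section and at least five prime divisors remain undecided.

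Our strategy is to take a minimal counterexample and to examine which members of a copy of $L_{10}$ contain which subgroups of prime order. This leads either to a few small groups or to a section that we call a tiled group. Describing the lattice by relations and using its congruences follows \cite{Lfree} and \cite{TWT}, and tiled groups were suggested by the conditions ($\mathfrak L$3) and ($\mathfrak L$4) of \cite{TWT}.

\section{Notation and preliminary results}

All groups are finite, $p,q,r,s$ are primes and $Z_n$ is a cyclic group of order $n$. General notation is that of \cite{KS} and \cite{Book}, and standard facts on coprime action are used without comment. Elementary abelian $p$-groups are viewed as $\F_p$-spaces, and \textbf{scalars} are always elements of $\F_p$. A \textbf{flat} is a coset of a subspace. For $P\unlhd G$ and $X\le G$ we write $X_P:=X\cap P$.

We need the following facts from Section 2.3 of \cite{Book}. In a modular $p$-group any two subgroups permute, and the elements of order $p$ generate an elementary abelian subgroup. A modular $2$-group is hamiltonian, or else it is powerful and has no section $Q_8$. Thus all elements of its Frattini subgroup are squares (see \cite{LM}), and in the second case its sections of exponent $4$ are abelian.

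The next theorem collects Lemma 2.1, Corollary C and Lemma 2.2 of \cite{L10}.

\begin{thm}[Schmidt]\label{schmidt}
Every $L_{10}$-free group has the following properties.
\begin{enumerate}
\item[(a)] Its Sylow subgroups are modular.
\item[(b)] It has a Sylow tower, for some ordering of the primes.
\item[(c)] If $p\ne q$ and a $q$-subgroup $Q$ normalises a $p$-subgroup $P$, then $[P,Q]$ is a hamiltonian $2$-group, or it is elementary abelian and $P=[P,Q]\times C_P(Q)$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{phi}
If $X,Y$ are subgroups of a modular $p$-group, then $\Phi(XY)=\Phi(X)\Phi(Y)$.
\end{lemma}
\begin{proof}
Let $M:=\Phi(X)\Phi(Y)\le\Phi(XY)$. If $x$ lies in $X$ or $Y$, then $|M\erz x:M|\le p$. So $M\unlhd XY$, and $XY/M$ is generated by elements of order $p$. Hence it is elementary abelian.
\end{proof}

Let $N$ and $K$ be abelian groups of coprime order, with $K$ acting on $N$. We write $N$ additively. Every subgroup of $N\rtimes K$ has the form $X=MH^x$, where $H\le K$, $M$ is $H$-invariant and $x\in N$. We call $x+M$ the flat of $X$.

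\begin{lemma}\label{calc}
Let $X=MH^x$ and $Y=M'H'^{\,y}$.
\begin{enumerate}
\item[(a)] $X\cap Y$ meets $N$ in $M\cap M'$. Its image in $K$ consists of the $h\in H\cap H'$ with $[x-y,h]\in M+M'$.
\item[(b)] $\erz{X,Y}$ has image $HH'$. It meets $N$ in the $HH'$-submodule generated by $M$, $M'$ and $[x-y,H,H']$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cosets $Mh^x$ and $M'h^y$ meet exactly when $[x-y,h]\in M+M'$. This gives (a). For (b), factor out any submodule containing $M+M'$. Then $H^x$ and $H'^{\,y}$ lie in a common conjugate of $HH'$ exactly when $x-y\in C_N(H)+C_N(H')$, that is, when $[x-y,H,H']=0$.
\end{proof}

If $h\in H\cap H'$ and $[x-y,h]\notin M+M'$, then we say that $X$ and $Y$ are \textbf{separated} for $h$.

\section{$L_{10}$ and its frames}

Three elements of a lattice form a \textbf{diamond} if their pairwise meets coincide (the bottom) and their pairwise joins coincide (the top).

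\begin{definition}
A \textbf{frame} is a family $E,S_1,S_2,D,T_1,T_2,A,B,C,F$ of subgroups such that
\begin{itemize}
\item $S_1,S_2,D$ form a diamond with bottom $E$ and top $A$,
\item $T_1,T_2,D$ form a diamond with bottom $E$ and top $C$,
\item $A,B,C$ form a diamond with bottom $D$ and top $F$,
\item $\erz{S_i,T_j}=F$ for all $i,j$.
\end{itemize}
Its two \textbf{sides} $S_1,S_2,A$ and $T_1,T_2,C$ play symmetric roles.
\end{definition}

These relations hold in $L_{10}$ and determine all its meets and joins. Each covering pair of $L_{10}$ lies in one of the three diamonds, and the diamonds are linked by the pairs $D<A$ and $D<C$. As a five-element diamond is a simple lattice, every lattice homomorphism defined on $L_{10}$ is injective or constant. So the copies of $L_{10}$ in $L(G)$ are exactly the frames with $E\ne F$.

We call $G$ \textbf{critical} if it is not $L_{10}$-free but all its proper sections are. In a critical group we always fix a frame with $E\neq F$. Then $F=G$ and $E$ is core-free. Moreover $G$ is not a direct product of non-trivial groups of coprime order, because $L(G)$ would then be the product of their subgroup lattices.

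An \textbf{ideal} of the frame is a subset, possibly empty, that is closed downwards and under joins and does not contain $F$. It contains at most one of $A,B,C$, and it misses one of the sides completely.

\begin{lemma}\label{conj}
Let $G$ be critical and $1\ne\Omega\le G$. Write $g(X)$ for the set of $G$-conjugates of $\Omega$ contained in $X$. Suppose that $g(X)\neq\varnothing$ for all members $X$ of the frame outside some ideal $\I$.
\begin{enumerate}
\item[(a)] None of $g(A),g(B),g(C)$ equals $g(G)$.
\item[(b)] Some member $X\notin\I$ satisfies $1<|g(X)|<|g(G)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that one of the sets in (a) is $g(G)$. Then the other two equal $g(D)$. So $g(D)$ is non-empty and $G$-invariant, which means $g(D)=g(G)$. Now $g(S_1)=g(E)=g(T_1)$ is also non-empty and $G$-invariant. This is impossible because $E$ is core-free.

For (b) we may suppose that $T_1,T_2,C\notin\I$, and we choose $Y\in\{A,B\}\setminus\I$. If (b) fails, then (a) gives $|g(C)|=|g(Y)|=1$. Hence $g(C)=g(T_1)=g(T_2)=g(E)=g(Y)$. This set is invariant under $\erz{C,Y}=G$, contrary to (a).
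\end{proof}

\begin{lemma}\label{frattini}
Let $G$ be critical, and let $\pi$ be a retraction of $G$ onto a modular $p$-subgroup $R$. If $\Phi(R)\unlhd G$ and $\Phi(\pi(X))\le X$ for all $X\le G$, then $\Phi(R)=1$.
\end{lemma}
\begin{proof}
By Lemma \ref{phi}, the map $\varphi(X):=\Phi(\pi(X))(E\cap R)$ from the frame to $L(R)$ preserves joins. It also preserves the meets that equal $E$. So $\varphi(S_i)\le\varphi(A)$ are both complements of $\varphi(T_1)$ in a modular interval, and hence they are equal. Therefore $\varphi(S_1)=\varphi(S_2)=\varphi(E)$. The same holds on the other side, and so $\Phi(R)\le\varphi(F)=\varphi(E)\le E$.
\end{proof}

\section{Tiles and tiled groups}

\begin{definition}\label{tile}
Let $K=H_1H_2\ne1$ be abelian. A \textbf{tile} is an $\F_pK$-module $W$, with $p\nmid|K|$, of one of the following kinds. In each case we say which subgroups $\Omega\le K$ of prime order it \textbf{serves}.
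\begin{enumerate}
\item[(T1)] $W=U_1\oplus U_2$ with non-isomorphic irreducible summands and $|U_1|\ge4$. Each $H_i$ acts non-trivially on both summands. Either $H_i$ is irreducible on $U_1$, or it acts on $W$ by scalars and $\dim U_1\le\dim U_2$. The tile serves $\Omega$ if $\Omega$ acts non-trivially on both summands.
\item[(T2)] $\dim W=2$, $K$ acts by scalars, neither $H_1$ nor $H_2$ centralises $W$, and an index $i\in\{1,2\}$ is given. The tile serves $\Omega$ if $[W,\Omega]\ne0$ and $\Omega\nleq H_i$.
\item[(T3)] $W=V\oplus U_1\oplus U_2$ with summands of dimensions $2,1,1$. The group $K$ acts on them by scalars, through non-trivial characters $\chi,\psi_1,\psi_2$ with $\psi_1\ne\chi\ne\psi_2$. One of $H_1,H_2$ centralises $W$. The tile serves $\Omega$ if $\Omega$ acts non-trivially on $V$, or on both $U_1$ and $U_2$.
\end{enumerate}
A \textbf{tiled group} is a group $(W_1\times\dots\times W_n)\rtimes K$, where the $W_k$ are tiles of distinct characteristics and every subgroup of prime order in $K$ is served by some tile.
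\end{definition}

\begin{prop}\label{tiled}
Tiled groups are not $L_{10}$-free.
\end{prop}
\begin{proof}
We construct a frame with $E=1$. The images in $K$ are $H_1$ for $S_1,S_2,A$, $H_2$ for $T_1,T_2,C$, $K$ for $B$, and $1$ for $D$. The flats are chosen tile by tile. Here and later, an upper sign belongs to the index $1$ and a lower sign to the index $2$.

For (T1) we may suppose that $H_2$ is irreducible on $U_1$. If $H_1$ is too, then let $U:=0$. Otherwise let $U\le U_2$ have dimension $\dim U_1-1$. Choose a linear injection $f:U\to U_1$, a vector $x\in U_1\setminus f(U)$, distinct $y_1,y_2\in U_1\setminus\{0,x\}$ and distinct $b,c\in U_2\setminus U$. The flats are
\begin{gather*}
D=U_1,\quad A=U_1+U,\quad B=b+U_1,\quad C=c+U_1,\\
S_1=U,\quad S_2=\{x+f(u)+u\mid u\in U\},\quad T_j=\{c+y_j\}.
\end{gather*}
For (T2) with $i=1$ and $W=\erz{e_1,e_2}$ we take
\[
D=C=\erz{e_1},\ A=W,\ B=e_2+D,\ S_1=\erz{e_2},\ S_2=\erz{e_1+e_2},\ T_{1,2}=\{\pm e_1\}.
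\]
For (T3) with $[W,H_1]=0$, $V=\erz{e_1,e_2}$ and $U_k=\erz{u_k}$ we take
\begin{gather*}
D=C=\erz{e_1,u_1},\quad A=W,\quad B=e_2+u_2+D,\\
S_{1,2}=\erz{e_2\pm u_1,\,u_2\pm e_1},\quad T_{1,2}=\{\pm(e_1+u_1)\}.
\end{gather*}
By Lemma \ref{calc}, all joins are as required, and so are the intersections of all meets with $W_1\times\dots\times W_n$.

It remains to see that the meets have trivial image in $K$. Let $\Omega$ be served by a tile. For a generator of $\Omega$, that tile separates $(S_1,S_2)$ and $(A,B)$ if $\Omega\le H_1$, it separates $(T_1,T_2)$ and $(B,C)$ if $\Omega\le H_2$, and it separates $(A,C)$ if $\Omega\le H_1\cap H_2$. So the images contain no subgroup of prime order.
\end{proof}

\section{The first implication}

For odd primes $p,r$ with $r\mid p+1$, let $\Delta:=\F_p^2\rtimes D_{2r}$ with faithful action. Let $\Gamma_{klm}:=\F_3^{k+l+m}\rtimes Z_2^2$, where the three non-trivial characters of $Z_2^2$ have multiplicities $k,l,m$. For example, $\Gamma_{110}=\Sym_3\times\Sym_3$.

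\begin{definition}\label{class}
A group is in $\M$ if all its sections have the properties (a)--(c) of Theorem \ref{schmidt} and none of them is in the following list. All actions are coprime.
\begin{enumerate}
\item[(F1)] $(V_1\times V_2)\rtimes K$, where $K\ne1$ is cyclic and faithful on both $V_i$, and $V_1$ is irreducible of order at least $4$. Moreover either $V_1\times V_2$ is a product of pairwise non-isomorphic non-trivial irreducible modules, or $V_2\cong V_1$ and $|V_1|$ is not a prime.
\item[(F2)] $V\rtimes(\erz a\times\erz z)$, where $a$ and $z$ have order $m$, $[V,z]=1$, $\erz a$ is faithful and irreducible on $V$, and $|V|\ge4$. Here $m$ is a prime or $(m,|V|)=(4,9)$.
\item[(F3)] $(\F_p^2\rtimes Z_q)\times Z_p^3$, where $Z_q$ acts by non-trivial scalars.
\item[(F4)] $V\rtimes K$, where $K=Z_r\rtimes Z_q$ is non-abelian and $Z_r$ is faithful and irreducible on $V$. Here $\dim V=q$ is odd, or $q=2$ and $\dim V=4$.
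\item[(F5)] $\Delta\times Z_p^2$, and the groups $\F_p^2\rtimes K$ with faithful action, where $K\cong SL_2(3)$ or $K=D_{2r}\times Z_s$ with odd primes $r\mid p+1$ and $s\mid p-1$.
\item[(F6)] $\Sym_3^3$, $\Gamma_{110}\times Z_2^2$, $\Gamma_{110}\times Z_3^2$, $\Gamma_{210}\times Z_2$, $\Gamma_{210}\times Z_3$, $\Gamma_{310}$ and $\Gamma_{111}\times Z_2$.
\item[(F7)] The tiled groups. These include $\Gamma_{220}$ and $\Gamma_{211}$, each with one tile (T3).
\end{enumerate}
\end{definition}

Some of these groups, in particular the two-prime groups covered by \cite{L10pq}, are known from Schmidt's work not to be $L_{10}$-free. We give frames for all of them.

\begin{thm}\label{first}
Every $L_{10}$-free group is in $\M$.
\end{thm}
\begin{proof}
By Theorem \ref{schmidt} and Proposition \ref{tiled}, it suffices to find a frame with $E=1$ in each group (F1)--(F6). Exponents are vectors. For an abelian complement, the relations are read off from Lemma \ref{calc}. For a non-abelian complement $K$, the module $V$ is irreducible. So a subgroup of $VK$ that maps onto $K$ contains $V$ unless it fixes a point of the affine space $V$.

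\smallskip
(F1) Let $x_1,x_2,y_1,y_2\in V_1$ be distinct, and let $v$ generate the module $V_2$. In the first case take $D=V_1$, $A=V_1K$, $C=V_1K^v$, $B=V_1V_2$, $S_i=K^{x_i}$ and $T_j=K^{y_j+v}$.

In the second case identify both $V_i$ with a field. Take $D=V_1$, $A=V_1V_2$, $C=V_1K$, $B=V_1K^v$ and $T_j=K^{y_j}$. Let $S_1,S_2$ be the graphs of the maps $w\mapsto w^p$ and $w\mapsto w^p+w$ from $V_2$ to $V_1$. They are not submodules, so each generates $V_1V_2$ as a module.

\smallskip
(F2) With four distinct vectors as above, take $D=V$, $A=V\erz a$, $C=V\erz{az}$, $B=V\erz z$, $S_i=\erz a^{x_i}$ and $T_j=\erz{az}^{y_j}$.

\smallskip
(F3) Let $\F_p^2=\erz{v_1,v_2}$, $Z_p^3=\erz{w_1,w_2,w_3}$ and $Q=Z_q$. Take $D=\erz{v_1,w_1}$ and
\begin{gather*}
A=\erz{D,v_2,w_2+w_3},\quad C=\erz{D,w_2}Q,\quad B=\erz{D,w_3}Q^{v_2},\\
S_{1,2}=\erz{v_2\pm w_1,\,w_2+w_3\pm v_1},\quad T_1=\erz{w_2}Q,\quad T_2=\erz{w_1+w_2}Q^{v_1}.
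\end{gather*}

(F4) We may identify $V$ with a field such that $Z_r$ is generated by multiplication with an element $\rho$ and $Z_q$ consists of field automorphisms. Note that $r\ge5$.

For odd $q$, let $A$ and $C$ be the stabilisers of the points $0$ and $1$. Take $D=Z_q$, $B=VZ_q$ and $S_1=Z_r$. Let $S_2\le A$ and $T_1,T_2\le C$ be the subgroups of order $q$ that fix the lines $\F_p\rho$, $1+\F_p\rho^2$ and $1+\F_p\rho^{-1}$ pointwise. Since $1,\rho,\rho^2$ are linearly independent, $S_i$ and $T_j$ have no common fixed point.

For $q=2$, let $x_k\in K$ be the involution $v\mapsto\rho^kv^{p^2}$, and let $\tau:=\rho+\rho^{-1}\notin\F_p$. Take $D=\F_p\rho$ and
\begin{gather*}
A=(D+\F_{p^2})\erz{x_0},\quad C=(D+\F_p\rho^2)\erz{x_3},\quad B=(D+\F_p\rho^{-2})\erz{x_{-1}},\\
S_1=\F_p\times\erz{x_0},\quad S_2=\F_p(1+\tau)\times\erz{x_0}^{\rho-\rho^{-1}},\\
T_1=\F_p(\rho+\rho^2)\times\erz{x_3},\quad T_2=\erz{x_3}^{\rho-\rho^2}.
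\end{gather*}
Here $\rho^{\pm2}\notin A_V$, because $\rho^2-\rho^{-2}=\tau(\rho-\rho^{-1})$. Also $B_V\ne C_V$, because $K=\erz{x_3,x_{-1}}$ is irreducible.

\smallskip
(F5) In $\Delta\times\erz{w_1,w_2}$, let $x\ne x'$ be involutions of $K=D_{2r}$, and let $x$ fix $u\neq0$ and invert $v\neq0$. Note that $p\ge5$. Take $D=\erz{x,w_1}$ and
\begin{gather*}
A=K\erz{w_1,w_2},\quad B=K^u\erz{w_1},\quad C=\erz{v,w_1,w_2+u}\erz x,\\
S_1=Z_r\erz{w_2+2w_1},\quad S_2=\erz{x',\,w_2+3w_1},\\
T_1=\erz{w_2+u}\erz x^v,\quad T_2=\erz{w_1+w_2+u}\erz x^{-v}.
\end{gather*}
Next let $K=D_{2r}\times Z_s$, or let $K\cong SL_2(3)$ and $p\equiv1\pmod 3$. Let $x_1,x_2$ generate distinct subgroups of order $2$ in the first case and of order $3$ in the second. Let $v_k$ be an eigenvector of $x_k$ that $x_k$ does not fix. Take $D=Z(K)$, $B=F(K)$, $S_{1,2}=\erz{D,x_1}^{\pm v_1}$ and $T_{1,2}=\erz{D,x_2}^{\pm v_2}$, and let these generate $A$ and $C$.

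If $K\cong SL_2(3)$ and $p\equiv2\pmod3$, then argue as for (F2), with three subgroups of order $3$ in place of $\erz a,\erz{az},\erz z$.

\smallskip
(F6) Write the group as $PQ$, where $P=\erz{e_1,e_2,\dots}$ and $Q$ is a Sylow $2$-subgroup.

For $\Gamma_{110}\times Z_2^2$, choose five pairwise complementary subgroups $D,S_1,S_2,Q_1,Q_2$ of $Q\cong Z_2^4$ with $D=C_Q(P)$. With $v=e_1+e_2$ take $A=Q$, $C=Q^v$, $B=PD$ and $T_j=Q_j^v$.

For $\Gamma_{111}\times\erz z$, let $a=\diag(-1,-1,1)$ and $b=\diag(1,-1,-1)$. Take $D=\erz{a,z}$ and
\begin{gather*}
A=\erz{e_2}Q^{e_3},\quad C=\erz{e_1}Q,\quad B=\erz{e_1+e_2,e_3}D,\\
S_1=\erz{az,bz}^{e_3+e_2},\ S_2=\erz{az,b}^{e_3-e_2},\ T_1=\erz{a,b}^{e_1},\ T_2=\erz{a,bz}^{-e_1}.
\end{gather*}
In all remaining cases $D=\erz{e_1,e_2}$.

For $\Sym_3^3$ and $\Gamma_{210}\times Z_2$, let $Q=\erz{a,b,c}$ act through $\diag(-1,1,-1)$, $\diag(1,-1,\varepsilon)$ and $-1$, where $\varepsilon=-1$ and $\varepsilon=1$, respectively. Take
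\begin{gather*}
A=D\erz{a,b},\quad B=D\erz{a,bc}^{e_3},\quad C=\erz{D,e_3}\erz c,\quad S_{1,2}=\erz{a,b}^{\pm(e_1+e_2)},\\
T_1=\erz{e_1+e_2+e_3}\erz c,\quad T_2=\erz{-e_1+e_2+e_3}\erz c^{e_2}.
\end{gather*}
For $\Gamma_{210}\times Z_3$, let $a=\diag(-1,1,-1,1)$, $b=\diag(1,-1,1,1)$ and $c=ab$. Keep $C,T_1,T_2$ and take
\[
A=\erz{D,e_4}\erz a,\quad S_{1,2}=\erz{e_4\pm e_2}\erz a^{\pm e_1},\quad B=\erz{D,e_3+e_4}\erz b.
\]
For $\Gamma_{110}\times Z_3^2$, change $a$ to $\diag(-1,1,1,1)$. Keep the last formulae for $A,S_1,S_2$ and take
\[
C=\erz{D,e_3}\erz b,\quad T_{1,2}=\erz{e_3\pm e_1}\erz b^{\pm e_2},\quad B=\erz{D,e_3+e_4}\erz{ab}.
\]
For $\Gamma_{310}$, let $a=\diag(-1,-1,-1,1)$ and $b=\diag(1,1,1,-1)$. Take
\begin{gather*}
A=\erz{D,e_3}\erz a,\quad B=\erz{D,e_4}\erz b,\quad C=\erz{D,e_3+e_4}\erz{ab},\\
S_{1,2}=\erz{e_3\pm e_1}\erz a^{\pm e_2},\quad T_{1,2}=\erz{e_3+e_4\pm e_2}\erz{ab}^{\mp e_1}.\qedhere
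\end{gather*}
\end{proof}

\section{The class $\M$}

In this section $G\in\M$. Note that $\M$ is closed under taking sections.

\begin{lemma}\label{level}
\begin{enumerate}
\item[(a)] Let a $q$-element $x$ normalise a nilpotent $q'$-subgroup $M$, and let $y\in\erz x$ induce an automorphism of order $q$ on $M$. Then $[M,y]\cong Q_8$ and $q=3$, or $[M,y]$ is elementary abelian and $x$ acts on it irreducibly or by scalars.
\item[(b)] Let a cyclic $p'$-subgroup act by scalars, through non-trivial characters, on two non-cyclic subgroups of an elementary abelian $p$-subgroup. Then the two characters are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
The Sylow subgroups of $[M,y]$ are elementary abelian or hamiltonian. All irreducible $\erz x$-constituents of its Frattini quotient have kernel $\erz{y^q}$. By (F1) there is only one of them, or they are isomorphic of prime order. This gives (a). Distinct characters in (b) would give a tiled section with one tile (T3), where $\psi_1=\psi_2$ and $H_1=1$.
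\end{proof}

Fix a Sylow basis $(G_p)$ of $G$. Write $q\to p$ if $G_q$ normalises $G_p$ and does not centralise it. Because of the Sylow tower there are no directed cycles, and $G_q$ normalises $G_p$ unless $p\to q$.

A prime is a \textbf{sink} if no arrow leaves it; its Sylow subgroup is then normal. Any other prime is a \textbf{source} if no arrow enters it, and a \textbf{middle} prime otherwise. If $q$ is a source, then $G$ has a normal $q$-complement. We call $2$ \textbf{special} if $2\to3$ is the only arrow that leaves it.

\begin{lemma}\label{arrows}
\begin{enumerate}
\item[(a)] If $q\to p$ and $(q,p)\ne(2,3)$, then $G_q$ is cyclic, or $G_q\cong Q_8$ acts faithfully on $G_p$.
\item[(b)] If $q\to r\to p$ and $r$ is odd, then $|G_r|=r$, $G_r=[G_r,G_q]$, $q\to p$, and $q$ is a source that is not special.
\item[(c)] If $q\to2\to p$, then $2$ is special and $[G_2,G_q]\le F(G)$.
\end{enumerate}
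\end{lemma}
\begin{proof}
(a) Let $Q_0:=C_{G_q}(G_p)$ and $Q_1/Q_0:=\Omega_1(G_q/Q_0)$. Then $Q_1/\Phi(Q_1)$ acts non-trivially on $G_p/\Phi(G_p)$, and so it is cyclic by (F2). Thus $G_q$ has a unique subgroup of order $q$. Being modular, it is cyclic or $Q_8$. In the second case $Q_0=1$, as otherwise $Q_1=G_q$.

(b) By (a), $G_r$ is cyclic. So $G_r=[G_r,G_q]$ has order $r$ by property (c) of Theorem \ref{schmidt}. It follows that $q\to p$, and $q$ is not special. Hence $G_q$ is cyclic or $Q_8$. An arrow $s\to q$ would give $G_q=[G_q,G_s]$, and this group centralises the cyclic group $G_r$.

(c) Suppose that $p\ne3$. Then $G_2\cong Q_8$ and $q=3$. By Lemma \ref{level}, the elements of order $4$ are irreducible on $V:=[G_p,Z(G_2)]$, so $\dim V=2$. The group $C_{G_3}(G_2)$ acts on $V$ by scalars. If these were non-trivial, then $3\mid p-1$, and $G_3$ would be neither irreducible nor scalar on $V$, contrary to Lemma \ref{level}. So $V\rtimes SL_2(3)$ is a section, contrary to (F5).

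Hence $2$ is special, $3$ is a sink by (b), and $q\ge5$. Then $[G_2,G_q]$ is not hamiltonian, so it is elementary abelian, and $G_q$ has no non-trivial fixed points on it. If it did not centralise $G_3$, then it would induce a group of order at least $8$ there, giving a section $\Sym_3^3$. So it lies in $C_{G_2}(G_3)=O_2(G_3G_2)$, which is normal in $G$.
\end{proof}

\begin{lemma}\label{middle}
Let $r$ be an odd middle prime and $U:=[F(G),G_r]$. Then $U$ is elementary abelian, $\dim U\ge2$, and $G_r$ is irreducible on $U$.

Suppose that $q\to r$ and that a subgroup $\Omega\le G_q$ of order $q$ does not centralise $G_r$. Then $q=|G_q|=2$ and $UG_rG_2\cong\Delta$. Moreover $G_2$ centralises $C_{F(G)}(G_r)$ and the Sylow subgroups $G_{r'}$ of all other middle primes $r'$.
\end{lemma}
\begin{proof}
Let $q\to r$. By Lemma \ref{arrows} we have $U\ne1$, and $G_r=[G_r,G_q]$ does not act on $U$ by scalars. Also $U\not\cong Q_8$, since $r=3$ forces $q=2$. So Lemma \ref{level} gives the first statement.

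Now $U$ is a field of order $p^n$ on which $G_q$ acts semilinearly. If $\Omega$ does not centralise $G_r$, then $U$ is a free $\Omega$-module by the normal basis theorem. For odd $q$, Lemma \ref{level} gives $n=q$, which (F4) excludes. So $q=2$, and $n=2$ by (F3) and (F4). As $G_2$ acts faithfully on $G_r$, it embeds in the Galois group and has order $2$. The last statement follows from (F1).
\end{proof}

If $q$ is a source and $G_q$ is cyclic or $Q_8$, then we write $\Omega_q$ for its subgroup of order $q$ and set $V_q:=[O_{q'}(G),\Omega_q]$. Thus $V_q\Omega_q$ is the normal closure of $\Omega_q$. A source $q$ is \textbf{ordinary} if it is not special and $\Omega_q$ centralises $G_r$ for every odd middle prime $r$. In this case $V_q\le F(G)$ by Lemma \ref{arrows}. By Lemma \ref{middle}, every odd source is ordinary.

Suppose that $V_q$ is elementary abelian. Via $v\mapsto\Omega_q^v$ we identify the conjugates of $\Omega_q$ with the points of the affine space $V_q$, on which $G$ acts by affine maps. If $q$ divides $|X|$, then the set $g(X)$ of Lemma \ref{conj} is a flat with direction $X\cap V_q$, and $X$ is transitive on it. The members of a frame whose order is prime to $q$ form an ideal.

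An element that acts on $V_q$ as a scalar induces a dilatation of the affine space. If the scalar is not $1$, then this dilatation has a unique fixed point, which lies in every invariant flat.

\begin{lemma}\label{elab}
If $G$ is critical, then its normal Sylow subgroups of odd order are elementary abelian.
\end{lemma}
\begin{proof}
Let $P$ be one, with complement $K$. By property (c) of Theorem \ref{schmidt}, $[P,K]$ is elementary abelian and central in $P$. So $G=[P,K]K\times C_P(K)$, and Lemma \ref{frattini} applies to $C_P(K)$.
\end{proof}

\begin{lemma}\label{four}
Let $G$ be critical with a normal $2$-complement $M$, and let $\Phi(G_2)\neq1$ be cyclic. Then $M$ is not a $3$-group. If $G_2\cong Q_8$, then $2$ is not ordinary.
\end{lemma}
\begin{proof}
Suppose otherwise. Let $\Omega\le\Phi(G_2)$ have order $2$, and let $V:=[M,\Omega]$. This group is nilpotent. If $V\ne1$, then no element of order $4$ acts on it as a scalar, so all these elements are irreducible on $V$ by Lemma \ref{level}. A subgroup with an element of order $4$ therefore contains exactly one or all of the conjugates of $\Omega$. The other members of the frame form an ideal, by Lemma \ref{phi}. This contradicts Lemma \ref{conj}(b).
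\end{proof}

The next lemma is the source of the tiles (T2) and (T3).

\begin{lemma}\label{scalar}
Let $G$ be critical and let $q$ be a source with $G_q$ cyclic. Suppose that $V:=V_q$ is a non-cyclic subgroup of a normal Sylow $p$-subgroup $P$, and that $G$ acts on $V$ by scalars. Set $P^*:=C_P(\Omega_q)$. After possibly exchanging the sides, the following hold.
\begin{enumerate}
\item[(a)] $q\nmid|A|$, and $D$ centralises $V$.
\item[(b)] If $q_1\ne q$ is a source with $G_{q_1}$ cyclic, and $\Omega_{q_1}$ acts by scalars on $W:=V_{q_1}\ge V$, then $q_1\nmid|A|$.
\item[(c)] Suppose that $A$ centralises $V$. Then $\dim V=\dim P^*=2$, $P=(S_1)_P\times(S_2)_P$, each $S_i$ centralises $(S_i)_P$, and $G$ has no quotient of order $p$. If $G$ is irreducible on $P^*$, then each $S_i$ fixes a non-zero vector of $P^*$, but $A$ does not centralise $P^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{elab} and (F3), $P=V\times P^*$ is elementary abelian and $\dim P^*\le2$. All subgroups of $V$ are normal, so $E_V=1$. Since $G$ acts by dilatations, $g(\erz{X,Y})$ is the affine span of $g(X)$ and $g(Y)$ whenever these are non-empty. We may suppose that $q$ divides $|T_1|$ and $|T_2|$.

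(a) Suppose that $q$ divides $|A|$, and hence $|S_2|$, say. The flats $g(S_2)\subseteq g(A)$ have the same span and the same intersection with $g(T_1)$. So they are equal, by the dimension formula. In the same way, using $g(S_2)$, we get $g(T_1)=g(C)=g(T_2)$, and this flat is $g(E)$. Then $g(G)=g(\erz{S_2,T_1})=g(S_2)=g(A)$, contrary to Lemma \ref{conj}.

So $q\nmid|A|$, and $g(B)$ and $g(C)$ are disjoint non-empty flats. As $D$ stabilises both, it acts by translations, with vectors in $B_V\cap C_V=D_V$. This proves (a).

Now $g(C)=g(T_j)+D_V$, and $g(C)$ is spanned by the disjoint flats $g(T_1)$ and $g(T_2)$. With $u:=\dim(T_j)_V$ and $m:=\dim B_V$ we obtain
\[
\dim D_V=u+1\le m,\qquad\dim C_V=2u+1,\qquad\dim V=m+u+1.
\]

(b) Lemma \ref{level}(b) gives $\dim W\le\dim V+1$. Since $E_P=(T_1)_P\cap(T_2)_P$ is $\Omega_q$-invariant, $E_W$ lies in the normal subgroup $W\cap P^*$ of order at most $p$. So $E_W=1$.

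Assume that $q_1$ divides $|A|$. By (a) it does not divide $|D|$. So it divides $|S_1|$, $|S_2|$ and $|Y|$ for some $Y\in\{B,C\}$. Let $g_1(X)$ be the flat in $W$ defined by $\Omega_{q_1}$. The projection of $g_1(S_i)$ to $V$ is an $S_i$-invariant flat, so together with $g(T_1)$ it spans $V$. Hence $\dim g_1(S_i)\ge m$, and $\dim g_1(A)\ge2m+1$. As $g_1(A)$ and $g_1(Y)$ are disjoint,
\[
(2m+1)+(\dim Y_V-\dim D_V)+1\le\dim W\le m+u+2.
\]
For $Y=C$ this says $m\le0$, and for $Y=B$ it says $2m\le2u+1$. Both are false.

(c) Here $S_i$ acts by translations, with vectors in the projection of $(S_i)_P$ to $V$. Since $\erz{S_i,T_1}=G$, this projection has dimension at least $m+1$. As $E_P\le P^*$, we get $\dim A_P\ge2(m+1)+\dim E_P$. On the other hand, $A_P\cap C_P=D_P$ gives
\[
\dim A_P\le\dim P-u=m+1+\dim P^*.
\]
Hence $m=1$, $u=0$, $E_P=1$, $\dim P^*=2$ and $A_P=P=(S_1)_P\times(S_2)_P$. Each $(S_i)_P$ projects isomorphically onto $V$, so $S_i$ centralises it.

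It follows that $B_P=C_P=D_P$ is normal in $G$ and that $T_1,T_2$ are $p'$-groups. So a homomorphism from $G$ to $Z_p$ is trivial on $C$ and on $B$, and hence on $G$.

Finally, $(S_i)_P$ meets $D_V$ trivially, so its projection to $P^*$ is non-zero. Also $\dim D_P\le2$. If $P^*$ is irreducible, then $D_P=D_V$. If $A$ also centralised $P^*$, then $A_P=(S_1)_PD_P$ would have dimension $3$.
\end{proof}

\section{Group orders with few prime divisors}

\begin{prop}\label{dihedral}
The groups $\Delta\times Z$ with $|Z|\in\{1,p\}$ are not critical.
\end{prop}
\begin{proof}
Assume that $G=\Delta\times Z$ is critical. Write $\Delta=VK$, $R:=Z_r\le K$ and $P:=V\times Z$, and let $\bar X$ be the projection of $X$ to $\Delta$. By Lemma \ref{conj}(a), applied to a subgroup of order $2$, the groups $\bar A,\bar B,\bar C$ are proper in $\Delta$. A proper subgroup of $\Delta$ is conjugate to $R$, $K$ or $VR$, or it lies in $V\erz x$ for an involution $x$. Two involutions never generate $\Delta$. We will use the following fact on either side.

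\smallskip
($*$) If $E=1$, $\bar C\le V\erz x$ and $\bar T_1,\bar T_2$ have even order greater than $2$, then $Z\ne1$ and $P\le C$.

\smallskip
Indeed, $T_1$ and $T_2$ share no involution. So $C$ contains $[V,x]$, while neither $T_j$ does. Hence $(T_1)_P$ and $(T_2)_P$ are distinct non-trivial subgroups of $C_V(x)\times Z$.

\textbf{Case 1:} $r$ divides neither $|A|$ nor $|C|$.

Then $\bar A\le V\erz{x'}$ and $\bar C\le V\erz x$ with $\erz{x,x'}=K$. So $D\le P$, and all $S_i,T_j$ have even order. Thus $E$ is normal, and $E=1$. By ($*$) we may suppose that $P\le A$. Then $B_P=C_P$ is normal in $G$. But $(T_j)_P=1$, so $C_P=[V,x]$, which is not normal.

By symmetry we may now suppose that $r$ divides $|A|$.

\textbf{Case 2:} $|A|$ is even.

We may suppose that $A$ is $K$ or $K\times Z$. The diamond $S_1,S_2,D$ forces $A=K$ and $E=1$. Its members have prime order, and $|S_2|=2$, say. If $D=R$, then $\bar B=\bar C=VR$, which is impossible. So $|D|=2$.

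No $\bar T_j$ has order $2$, so the same reasoning on the other side shows that $r\nmid|C|$. Then $\bar B$ is conjugate to $K$, and ($*$) gives $1\ne Z\le C$. Since $\erz{A,B}=G$, we also have $Z\le B$. Thus $Z\le D$, a contradiction.

\textbf{Case 3:} $|A|$ is odd.

Now $T_1$ and $T_2$ have even order and share no involution, and the same holds for $B$ and $C$. In particular $\bar D\ne1$. If $\bar C=K^v$, then $\bar D=R^v$ and $\bar B=K^v$, which is false. So $\bar C\le V\erz x$, $[V,x]\le C$ and $1\ne\bar D\le V$.

It follows that $V\le A$. Then $B_V=C_V\ne1$ is normal, so $V\le D$. Hence $(T_j)_V=E_V=(S_i)_V$ is normal, and therefore trivial. As $\erz{T_1,T_2}\ge C_V(x)$, some $(T_j)_P$ is non-trivial, and so $Z\le C$. One of $A,B$ also contains $Z$. Thus $P\le D$, and $(T_j)_P=E_P=(S_i)_P$ is a non-trivial normal subgroup of $G$ in $E$. This is a contradiction.
\end{proof}

\begin{prop}\label{twothree}
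No $\{2,3\}$-group in $\M$ with a normal Sylow $3$-subgroup is critical.
\end{prop}
\begin{proof}
Assume that $G=PQ$ is such a critical group, where $P=G_3$ and $Q=G_2$. By Lemma \ref{elab}, $P$ is elementary abelian. Set $P_0:=C_P(Q)$ and $Q_0:=C_Q(P)$, and let $\bar X$ be the image of $X$ in $Q$. We call $X$ \textbf{full} if $\bar XQ_0=Q$. In that case $X_P$ is $Q$-invariant.

\step1 \emph{$Q$ is elementary abelian and $|Q:Q_0|\in\{2,4\}$.}

Suppose that $\Phi(Q)$ acts non-trivially on an irreducible submodule $V$. Then the square of some element of $Q$ inverts $V$, so $|V|=9$ by Lemma \ref{level}. By Lemma \ref{four}, $\Phi(Q)$ is not cyclic, so $Q$ is not hamiltonian. Hence it induces a cyclic subgroup of $GL_2(3)$, say $Q=\erz aC_Q(V)$.

Let $b\in\erz a$ induce an automorphism of order $4$, and let $Q_1:=\erz bC_Q(V)$. Modulo $\Phi(\Phi(Q_1))$, the group $Q_1$ is abelian and is the direct product of the images of $\erz b$ and $C_Q(V)$. The second factor has exponent at most $2$ by (F2). So $\Phi(Q_1)=\erz{b^2}$, and Lemma \ref{phi} gives $\Phi(Q)=\erz{a^2}$. This is a contradiction.

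Thus $\Phi(Q)\le Q_0$, and Lemma \ref{frattini} gives $\Phi(Q)=1$. The index is as stated because $G$ is not nilpotent and has no section $\Sym_3^3$.

\step2 \emph{$E=1$.}

Suppose that $h\in E\cap Q$ does not centralise $P$. Every member $X$ of the frame equals $(X\cap[P,h])C_X(h)$. So $X\mapsto C_X(h)$ is a lattice homomorphism into $L(C_G(h))$, and it must be constant. Then the frame embeds in the submodule lattice of $[P,h]$, which is modular. So $\bar E\le Q_0\le Z(G)$, and hence $E\le P$.

If $X\cap Y=E$, then $E$ is normalised by $\bar XQ_0\cap\bar YQ_0$. If $\bar D\le Q_0$, we apply this to $S_1,S_2$ and to $T_1,T_2$. Otherwise two of $A,B,C$ are full, and each $S_i$ and $T_j$ meets one of these two in $E$. In both cases $E\unlhd G$.

\step3 \emph{$|Q:Q_0|=4$.}

Assume that the index is $2$. Let $\nu(X):=\dim X_P$ and
\begin{gather*}
s(X,Y):=\nu(\erz{X,Y})+\nu(X\cap Y)-\nu(X)-\nu(Y)\ge0,\\
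\partial(X,Y):=\log_2|\bar X\cap\bar Y:\overline{X\cap Y}|.
\end{gather*}
Expanding the definitions gives
\begin{align*}
\nu(D)&=s(S_i,T_j)-s(S_i,D)-s(T_j,D)-s(A,C),\tag{i}\\
\log_2|\bar D|&=\partial(S_i,D)+\partial(T_j,D)+\partial(A,C)-\partial(S_i,T_j).\tag{ii}
\end{align*}
By Lemma \ref{calc}, $\partial(X,Y)=0$ unless $X$ and $Y$ are both full. If they are, then $\partial(X,Y)\le s(X,Y)\le1$, and $s(X,Y)=1$ exactly when their flats, projected to $[P,Q]$, are disjoint.

Suppose that $A$ is not full. Then $\bar D=1$ by (ii), so $\bar T_1=\bar T_2$ and $\bar S_1=\bar S_2\le Q_0$. As $E=1$, this gives $\bar S_i=1$, $\bar T_j=Q$ and $|Q|=2$. Lemma \ref{conj}(b) shows that $\dim[P,Q]\ge2$. Now Lemma \ref{scalar}(c) says that $P_0\ne1$ and that $G$ has no quotient of order $3$, which is absurd. So $A$ and $C$ are full, and each side has a full member among the $S_i$ or $T_j$.

Suppose that $Y\in\{S_1,S_2,T_1,T_2\}$ and $D$ are full and $s(Y,D)=1$. Then $\nu(D)=0$ by (i). As $A,B,C$ are full and contain $D$, we get $\nu(A)=\nu(B)=\nu(C)>0$. Let $Y',Y''<X$ be the other side, with $Y'$ full. By (i), $s(Y',D)=0$, so $\nu(X)=\nu(Y')$ and $\nu(Y'')=0$. But $s(Y'',D)=0$, by (i) if $Y''$ is full and by Lemma \ref{calc} otherwise. So $\nu(X)=0$, a contradiction. Thus $\partial(S_i,D)=\partial(T_j,D)=0$ for all $i,j$, and $|\bar D|\le2$.

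If $|\bar D|=2$, then $s(A,C)=1$, and $D$ is central of order $2$. So $A=S_i\times D$ and $C=T_j\times D$ are four-groups, and $|Q|=4$. Then the $\bar S_i$ and $\bar T_j$ are four distinct subgroups of order $2$ in $Q$, which is impossible.

If $\bar D=1$, then all $S_i,T_j$ are full and $s(S_1,S_2)=s(T_1,T_2)=1$. Hence $\nu(S_i)=\nu(T_j)=\nu(D)-1$, and this is $0$ by (i). So $|P|=3$, and the flats of the $S_i$ and $T_j$ are four distinct points of $P$. This proves (3).

\medskip
By (F6) and (F7), the group $G$ now has one of three types:
\[
\text{(I)}\ \Gamma_{110}\times Z_m,\ m\mid6;\qquad\text{(II)}\ \Gamma_{111}\times Z_m,\ m\mid3;\qquad\text{(III)}\ \Gamma_{210}.
\]
The eigenspaces of $Q$ in $[P,Q]$ are called components. In type (III) they are a plane $V$ and a line $U$, and $b$ denotes the involution of $Q$ that centralises $V$.

Let $U'$ be $P_0$ or a component of dimension $1$. We say that $X$ \textbf{covers} $U'$ if $X_P$ projects onto it. If $X$ acts non-trivially on $U'$ without covering it, then its flat projects to a single \textbf{point} of $U'$. By Lemma \ref{calc}, $\erz{X,Y}$ covers $U'$ exactly when $X$ or $Y$ does, or when $X$ and $Y$ have different points on $U'$. As there are only three points, we obtain:

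\smallskip
($*$) If $A$ and $C$ cover $U'$, then so does one of $S_1,S_2,T_1,T_2$.

\step4 \emph{If $\bar D\ne1$, then $\bar D$ meets some $\bar S_i$ or $\bar T_j$ non-trivially.}

Assume not. From $\bar A=\bar S_i\times\bar D=\bar S_1\bar S_2$ and $|Q|\le8$ we get $|\bar D|=2$ and $\bar S_1\ne\bar S_2$. If $|\bar S_i|=2$, then $\bar T_1$ has index $2$ in $Q$. So it meets $\bar A$ non-trivially and contains some $\bar S_i$, which is impossible.

Hence $G$ has type (I), $|Q|=8$, and the $\bar S_i,\bar T_j$ are the four complements of $\bar D$ in $Q$. No two of them contain $Q_0$, so $\bar D=Q_0$ and all four are full. Now $S_1$ and $S_2$ are separated, so they have different points on some component $U'$. As $A=\erz{S_1,D}$, the group $D$ covers $U'$. Hence $U'\le A\cap C=D$. Then ($*$) gives $U'\le E$, a contradiction.

\step5 \emph{$\bar D=1$.}

Otherwise we may suppose, by (4), that there is $g\in D\cap Q$ with $[P,g]\nleq D$. Write $X^-:=X\cap[P,g]$. Two of $A,B,C$ are full, say $Y_1$ and $Y_2$. Let $Y_3$ be the third. Each of them equals $X^-C_X(g)$, so any two of $A^-,B^-,C^-$ generate $[P,g]$ as a module. If one of them were $[P,g]$, then the other two would equal $D^-$, which would be normal and hence equal to $[P,g]$. So all three lie strictly between $D^-$ and $[P,g]$, and $\dim[P,g]\ge2$. In types (I) and (II), $Y_1^-$ and $Y_2^-$ are the two components in $[P,g]$, and $Y_3$ is not full.

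In type (I), no two of $A,B,C$ are separated, so $\bar A,\bar B,\bar C$ form a diamond with bottom $\bar D$. Hence $|Q|=8$ and $|\bar A|=|\bar C|=4$. Since $\bar S_i\bar T_j=Q$, we may suppose that $\bar T_1=\bar T_2=\bar C$. Then $T_1$ and $T_2$ are separated for all non-trivial elements of $\bar C$. This forces $[P,g]\le C$, which is false. So $|Q|=4$.

If $\bar D=Q$, then $G$ has type (III). The submodules $A_P,B_P,C_P$ form a diamond, so $U\le D$. Thus $D$ contains all conjugates of $b$, and no $\bar S_i$ or $\bar T_j$ contains $b$. Then $\{\bar S_1,\bar S_2\}=\{\bar T_1,\bar T_2\}$ consists of the other two subgroups of order $2$. This contradicts $\bar S_i\bar T_j=Q$.

So $\bar D=\erz g$, and $Y_1,Y_2$ are separated in a component $U_3$ that $g$ centralises. It follows that $\dim U_3=1$, that $\dim[P,g]=2$, and that $A^-,B^-,C^-$ are distinct lines. We may suppose that $C$ is full. Then $C_P\le C^-+P_0$.

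Let $h\in Q$ be the involution that centralises $C^-$. As $C$ contains only one conjugate of $h$, at most one $\bar T_j$ contains $h$. Both $T_j$ have the same point on $U_3$ as $C$, so $\bar T_j\nleq\erz g$. Hence $\bar T_2=\erz{gh}$, say, and $\bar S_i\nleq\erz{gh}$ for both $i$.

In type (II), let $U_2$ be the component that $gh$ centralises. Then $T_2$ neither covers $U_2$ nor has a point on it. So both $S_i$ cover $U_2$, and they act non-trivially on it. Either $\bar A=\erz g$, or $A$ is full and $A_P\le U_2+P_0$. In both cases $A^-\le S_1\cap S_2$, a contradiction.

In type (III), if $A$ is full, then the symmetric argument gives $\bar S_i=\erz{gh}$ for some $i$, which is false. So $\bar S_1=\bar S_2=\erz g$. Both $S_i$ must cover $U_3=C_P(g)$, and so both contain it. This proves (5).

\medskip
Now $\bar S_i=\bar A$ and $\bar T_j=\bar C$. The groups $S_1,S_2$ are separated for every non-trivial element of $\bar A$, and likewise on the other side.

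\step6 \emph{Neither $A$ nor $C$ is full.}

Suppose that $C$ is full. Then $D=A_P\cap C_P=B_P\cap C_P$ is normal in $G$, and $T_1,T_2$ are separated in at least two components. Those of dimension $1$ lie in $C$. They are covered by $D$, so they lie in $D$.

In type (I), no two of $A,B,C$ are then separated. So $\bar A,\bar B,\bar C$ form a diamond with bottom $1$, and $|Q|=16$. This is false.

In type (II), $D$ contains two components $U_1,U_2$. As $C$ is separated from $A$ and from $B$, every non-trivial element of $\bar A$ or $\bar B$ inverts the third component. So we may suppose that $\bar A$ and $\bar B$ have order $2$ and centralise $U_2$ and $U_1$, respectively. The fixed space of $\bar A$ in $A_P$ contains $U_2$. It is the sum of the fixed spaces in $(S_1)_P$ and $(S_2)_P$, and these meet $U_2$ trivially. Hence $1\ne P_0\le A$. One of $B,C$ covers $P_0$ and therefore contains it. So $P_0\le D\le C$. Then some $T_j$ contains $P_0$, contrary to $E=1$.

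In type (III), we have $U\le D$ and $D_V\neq0$. By ($*$) some $S_i$ covers $U$, so $P\le A$. Then $\bar A=1$ and $\bar B=Q$. But $B$ and $C$ cannot be separated for $b$, because $[P,b]\le D$. This proves (6).

\medskip
So $|Q|=4$, $\bar A=\erz a$ and $\bar C=\erz c$. We have
\[
\dim A_P=\dim(S_1)_P+\dim(S_2)_P+1,
\]
and likewise for $C$. If $P\le A$, then $D=B_P=C_P$ is normal and $(T_j)_P=0$. So $\dim D=1$ and $\dim(S_i)_P=\dim P-1$, contrary to this formula. Thus neither $A$ nor $C$ contains $P$. As $G$ is not dihedral, on one side both minimal members meet $P$ non-trivially. Hence $\dim P=4$ and $G=\Gamma_{111}\times Z_3$.

Let $U_h$ be the component centralised by the involution $h$. The plane $[P,c]$ contains the direct sum of the two spaces $[(T_j)_P,c]$ and a line. So some $T_j$ does not cover $U_a$, and therefore both $S_i$ do. Since $\dim A_P\le3$, the $(S_i)_P$ are lines that span $U_a+P_0$. Similarly, the $(T_j)_P$ are lines that span $U_c+P_0$.

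All four groups have points on $U_{ac}$, so we may suppose that those of $S_1$ and $S_2$ coincide. Then $U_c\le A$. Hence $(T_1)_P\le A$, and this is the final contradiction.
\end{proof}

\section{The main result}

\begin{thm}\label{second}
If $G\in\M$ is critical, then $G$ has a twin section and $|G|$ has at least five prime divisors.
\end{thm}
\begin{proof}
Let $\sigma$ be the set of ordinary sources. By Lemma \ref{four}, their Sylow subgroups are cyclic. So $H:=\prod_{q\in\sigma}G_q$ is cyclic, and it has a normal complement in $G$. Let $H_X$ be the image of $X$ in $H$.

\step1 \emph{$\sigma\ne\varnothing$.}

The group $G$ is not nilpotent, so there is a source. If $\sigma=\varnothing$, then $2$ is the only one. If it is special, then $2\to3$ is the only arrow, by Lemma \ref{arrows}. So $G$ is a $\{2,3\}$-group, contrary to Proposition \ref{twothree}. Otherwise Lemma \ref{middle} gives $G=\Delta\times Z$ with $Z$ nilpotent. Then $Z$ is a $p$-group, and $|Z|\le p$ by Lemma \ref{elab} and (F5). This contradicts Proposition \ref{dihedral}.

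\step2 \emph{If $q\in\sigma$, then $V_q$ is a non-cyclic elementary abelian $p$-group on which $G_q$ acts by scalars. The prime $p$ is a sink and $p\ge5$.}

The members of the frame that contain no Sylow $q$-subgroup of $G$ form an ideal. If $V_q$ is trivial, isomorphic to $Q_8$, or irreducible under $G_q$, then every other member contains exactly one or all of the conjugates of $\Omega_q$. This contradicts Lemma \ref{conj}(b). So Lemma \ref{level} gives the first statement. Then $p$ is odd, and it is a sink because $q$ is ordinary. If $p=3$, then $|G_q|=2$ and $q$ is special, which is false.

\medskip
We call $p$ the \textbf{host} of $q$.

\step3 \emph{If $p$ is the host of $q$, then all sources with an arrow to $p$ lie in $\sigma$. If $H$ acts on $V_q$ by scalars, then so does $G$.}

Any other such source is the prime $2$ of Lemma \ref{middle}, and $U\le G_p$ in the notation there. Either $U\le V_q$, or $V_q$ centralises $UG_rG_2$. Both cases give a section (F5). The second statement now follows from Lemma \ref{arrows}(b).

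\step4 \emph{If $q\in\sigma$, then $H$ is reducible on $V:=V_q$.}

Assume not. By Lemma \ref{level}, every element of prime power order acts on $V$ irreducibly or by scalars. Hence so does every subgroup of $G$. Some Sylow subgroup of $H$ is irreducible, and the members of the frame that contain no conjugate of it form an ideal $\I$. If $q$ divided $|E|$, then $\I$ would contradict Lemma \ref{conj}(b).

So we may suppose that $g(T_1)$ and $g(T_2)$ are disjoint and non-empty. By Lemma \ref{conj}(a) we have $1<C_V<V$, so $C$ acts by scalars. Then $A$ and $B$ are irreducible, and $g(A)$ and $g(B)$ have at most one point each. As $\Omega_q$ is not normal, it follows that $q\nmid|D|$. So one of $g(A),g(B)$ is a point outside $g(C)$.

Now $D$ acts by dilatations, fixes this point and stabilises $g(C)$. Hence it acts trivially on the affine space. Then $g(C)=g(T_1)$, a contradiction.

\step5 \emph{The groups $V_q$ with a given host $p$ form a chain.}

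If two of them met trivially, then they would contradict Lemma \ref{level}(b). Suppose that $V_q$ and $V_{q'}$ meet non-trivially and neither contains the other. Choose one line in each of $V_q\cap V_{q'}$, $C_{V_q}(\Omega_{q'})$ and $C_{V_{q'}}(\Omega_q)$. Together with $\Omega_q\Omega_{q'}$, these lines give a group (F1). This proves (5).

\medskip
Let $V(p)$ be the least member of this chain. We call the host $p$ \textbf{uniform} if $H$ acts on $V(p)$ by scalars. Since $L(H)$ is distributive, $H$ is the product of $H_{S_1}\cap H_{S_2}$ and $H_{T_1}\cap H_{T_2}$. Let $H_1$ and $H_2$ arise from these two groups by adjoining all $\Omega_q$ whose host is not uniform. Note that $\Omega_q$ centralises $G_p$ for all hosts $p$ other than its own.

We look for a tile in $G_p$, for each host $p$, that serves all $\Omega_q$ with host $p$.

\step6 \emph{Such a tile exists if $p$ is uniform.}

By (3), Lemma \ref{scalar} applies to $V:=V(p)=V_q$ and $P:=G_p$. After possibly exchanging the sides, no prime with host $p$ divides $|A|$. So no such prime divides $|H_1|$, and $\Omega_q\le H_2$.

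Suppose that $A$ does not centralise $V$. Since $D$ does, $S_1$ and $S_2$ induce the same group of scalars on $V$ as $A$. By distributivity, so does $H_1$. Then any plane in $V$ is a tile (T2) as required.

Now let $A$ centralise $V$. We show that $G$ is reducible on $P^*$. Otherwise, by Lemma \ref{scalar}(c), it suffices to see that $A$ acts on $P^*$ by multiplications of a field $\F_{p^2}$. For then $S_1$ and $S_2$ centralise $P^*$, whereas $A$ does not.

This is clear if $G$ acts on $P$ through $H$. If not, then $P^*=[P,G_r]$ for an odd middle prime $r$, and $G$ acts semilinearly on $P^*\cong\F_{p^2}$. Hence $2\to r$, and $G_2=\erz x\le H$ by (3). The element $x^2$ acts on $P^*$ as a scalar. This scalar is $1$, by Lemma \ref{level}(b) applied to $\erz{x^2}\Omega_q$. By (F5), $x$ does not centralise $V$. So $A$ contains no Sylow $2$-subgroup of $G$, and therefore it acts $\F_{p^2}$-linearly, as claimed.

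Thus $P^*$ is reducible, and by Lemma \ref{middle} the group $G$ acts on $P$ through $H$. By Lemma \ref{scalar}(c), $P^*$ is the sum of two non-trivial one-dimensional modules, and $H_1$ centralises $P$. As $\Omega_q$ centralises $P^*$ but not $V$, the module $P$ is a tile (T3) as required.

\step7 \emph{Conclusion.}

Since $G$ has no tiled subgroup, some host $p$ has no tile as required. By (6) it is not uniform. Let $V(p)=V_q$, so that $\Omega_q\le H_1\cap H_2$.

By (4) and Lemma \ref{level}(a), $V_q$ contains non-isomorphic irreducible $H$-submodules $U_1,U_2$, where $\dim U_1\le\dim U_2$. Their sum $W$ is not a tile (T1), in either order. Hence $\dim U_1\ge2$.

By Lemma \ref{level}, each $H_i$ acts on each $U_k$ irreducibly or by scalars, and if it acts by scalars on both, then it acts by scalars on $W$. Comparison with (T1) leaves only one possibility: one of $H_1,H_2$ is irreducible on $U_1$ and scalar on $U_2$, and the other is scalar on $U_1$ and irreducible on $U_2$.

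So there is an $r$-subgroup $R\le H$ that is irreducible on $U_1$ and scalar on $U_2$. Let $y\in R$ induce an automorphism of order $r$ on $U_1$. If $r\mid p-1$, then $y$ is a scalar on $U_1$, and by Lemma \ref{level}(b) it is the same scalar on $U_2$. This contradicts Lemma \ref{level}(a) for $R$ on $W$. Hence $r\nmid p-1$, $R$ centralises $U_2$, and $y$ is irreducible on $U_1$.

In the same way we find an $s$-element $y'\in H$ that centralises $U_1$ and acts irreducibly, with order $s$, on $U_2$. As $H$ is cyclic, $r\ne s$. So $W\erz{y,y'}\Omega_q$ has a twin group as a quotient. Finally, $r\in\sigma$ has a host $p'$. It is a sink and $r\mid p'-1$, so $p'\notin\{p,q,r,s\}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first statement is Theorem \ref{first}. If $G\in\M$ is not $L_{10}$-free, then it has a critical section, which is again in $\M$. By Theorem \ref{second}, $G$ has a twin section and $|G|$ has at least five prime divisors.
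\end{proof}

We close with an example showing that no criterion involving a bounded number of primes at a time can replace (F7).

\begin{ex}
Let $n\ge2$, with indices taken modulo $n$. Choose $2n$ distinct primes $p_i,q_i$ such that $q_i^2q_{i-1}\mid p_i-1$. Let the cyclic group of order $\prod q_i^2$ act on $W_i:=\F_{p_i}^2$ by scalars, through a character of order $q_i^2q_{i-1}$. Let $G$ be the semidirect product with $W_1\times\dots\times W_n$.

Then $G$ is supersoluble, its sections have the properties in Theorem \ref{schmidt}, and none of them is in (F1)--(F6). The only possible tiles in a section are the $W_i$, of kind (T2). Suppose that $W_i$ serves a subgroup in a tiled section. Then both $q_i$ and $q_{i-1}$ act on it non-trivially. The subgroup of order $q_i$ can be served only by $W_i$. So the subgroup of order $q_{i-1}$ is served by $W_{i-1}$, with the opposite index.

Hence a tiled section involves all $2n$ primes, and $n$ is even. Conversely, for even $n$ the group $G$ is tiled, with alternating indices. So $G$ is $L_{10}$-free exactly when $n$ is odd, while its proper Hall subgroups are $L_{10}$-free for every $n$.
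\end{ex}

\end{document}
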